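\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\col}{col}
\newcommand{\sm}{\smallsetminus}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Obstructions for arbitrary colouring numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowler, Carmesin, Komj\'ath, and Reiher found the subgraphs that force the colouring number of a graph above a given infinite cardinal. We do this for all cardinals, including the finite ones, and also when every vertex has its own bound on the number of earlier neighbours. The obstructions have finite ranks. Rank one suffices for infinite cardinals, whereas every integer $k\ge 3$ requires all ranks. For such $k$ we also show that ``colouring number at most $k$'' fails to be compact at exactly those uncountable cardinals that carry an almost free non-free abelian group.
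\end{abstract}

\maketitle

\section{Introduction}

This article starts from a theorem of Bowler, Carmesin, Komj\'ath, and Reiher~\cite{BCKR} on the colouring number, a parameter going back to Erd\H{o}s and Hajnal~\cite{EH}. We define it in a way that lets the bound vary from vertex to vertex.

\begin{dfn}
Let $G=(V,E)$ be a graph and let $f$ assign a cardinal to each vertex. A well-ordering of $V$ is \emph{$f$-good} if every vertex $v$ is preceded by fewer than $f(v)$ of its neighbours. We identify cardinals with constant functions. The \emph{colouring number} $\col(G)$ is the least cardinal $\mu$ for which $G$ has a $\mu$-good well-ordering.
\end{dfn}

It is proved in~\cite{BCKR} that, for infinite $\mu$, one has $\col(G)>\mu$ precisely when $G$ has a subgraph of one of two explicit types. The proof depends on the union of two sets of size less than $\mu$ being again of size less than $\mu$, and so it does not apply to finite $\mu$. Nor can the finite case be settled by looking at finite subgraphs. Erd\H{o}s and Hajnal~\cite{EH} showed that, for every integer $k\ge 2$,
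\begin{equation}\label{eq:EH}
\text{if $\col(H)\le k$ for all finite $H\subseteq G$, then $\col(G)\le 2k-2$,}
\end{equation}
and that some countable graphs attain this bound.

Our main result removes the assumption that the bound is infinite, as well as the assumption that it is the same at all vertices. Call $f$ \emph{tame} if none of its values, except possibly the smallest, is a singular cardinal. Constant functions are tame. So is $v\mapsto g(v)^+$ for every cardinal-valued $g$, which corresponds to allowing $v$ at most $g(v)$ earlier neighbours. The \emph{$f$-obstructions} and their \emph{ranks}, which are natural numbers, are described in Definition~\ref{d:obs}.

\begin{thm}\label{t:main}
Let $f$ be a tame function on the vertices of a graph $G$. Then $G$ has an $f$-good well-ordering if and only if it contains no $f$-obstruction. In particular, for every cardinal $\mu$, finite or infinite, $\col(G)>\mu$ holds if and only if $G$ contains a $\mu$-obstruction.

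If all values of $f$ are infinite, it suffices to exclude the obstructions of rank at most~$1$.
\end{thm}

The characterisation in~\cite{BCKR} is the case of a constant infinite $f$ (Remark~\ref{r:BCKR}), and tameness cannot be omitted (Example~\ref{e:star}). For $\mu\le 2$ finite obstructions, which are those of rank~$0$, are clearly enough. For all remaining cardinals there is no bound on the ranks one needs.

\begin{thm}\label{t:rank}
For all integers $k\ge3$ and $n\ge1$ there is a graph of order $\aleph_n$ and colouring number $2k-2$ all of whose $k$-obstructions have rank $n+1$.
\end{thm}

We can also say how large the smallest obstruction in a graph may be. An indexed family of sets is \emph{almost free} if each subfamily of smaller cardinality has a transversal, i.e., an injective choice function. An abelian group is \emph{almost free} if each subgroup of smaller cardinality is free.

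\begin{thm}\label{t:order}
For an integer $k\ge3$ and an uncountable cardinal $\kappa$ the following are equivalent.
\begin{enumerate}
\item[(a)] Some graph $G$ of order $\kappa$ has $\col(G)>k$, while all its subgraphs of smaller order have colouring number at most $k$.
\item[(b)] There is a graph as in \textup{(a)} with $\col(G)=2k-2$.
\item[(c)] Some almost free family of $\kappa$ countable sets has no transversal.
\item[(d)] Some almost free abelian group of cardinality $\kappa$ is not free.
\end{enumerate}
\end{thm}

The equivalence of (c) and (d) is Shelah's~\cite{Sh85}; what we add is the connection with (a) and (b). By results of Magidor and Shelah~\cite{MS}, these statements hold for $\aleph_{\omega+1}$ and for unboundedly many cardinals below the first fixed point of the aleph function. Relative to infinitely many supercompact cardinals, they consistently fail for $\aleph_{\omega^2+1}$. Thus the bound in~\eqref{eq:EH} cannot be lowered even if the hypothesis is imposed on all subgraphs of order at most $\aleph_\omega$. The case $\mu=\aleph_0$ is very different: under the Fodor-type reflection principle, uncountable colouring number is always witnessed by $\aleph_1$ vertices. See Lambie-Hanson and Rinot~\cite{LR} for this result of Fuchino, Sakai, Soukup, and Usuba, and for further work on infinite $\mu$.

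Several of our tools are borrowed. The nesting of stationary sets follows Shelah's $\lambda$-systems~\cite{Sh85} and the obstructions to transversals of Aharoni, Nash-Williams, and Shelah~\cite{ANS}. The former article also relates a compactness problem for colouring numbers to branches of trees. Our treatment of countable graphs is modelled on Pontryagin's freeness criterion for abelian groups (see~\cite{EM}). The proof of Theorem~\ref{t:main} has the same overall plan as that in~\cite{BCKR}, and its singular case adapts the proofs of singular compactness by Shelah~\cite{Sh75} and Hodges~\cite{Ho}.

We work in ZFC, and regular cardinals are understood to be infinite. The facts about clubs and stationary sets that we use can be found in~\cite{Kunen}.

\section{Obstructions}

Fix a graph $G=(V,E)$ and a cardinal-valued function $f$ on $V$. Given disjoint sets $A,D\subseteq V$, we call a well-ordering $<$ of $D$ \emph{good over $A$} if each $v\in D$ has fewer than $f(v)$ neighbours in $A\cup\{w\in D\colon w<v\}$. If there is one, $D$ is \emph{free over $A$}. Freeness is preserved when $D$ or $A$ is replaced by a subset.

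A \emph{chain} is a $\subseteq$-increasing sequence $\langle D_\alpha\mid\alpha<\gamma\rangle$ of limit length that is continuous at limit ordinals. Its \emph{steps} are the sets $D_{\alpha+1}\sm D_\alpha$. If $D_0$ is free over $A$ and each step $D_{\alpha+1}\sm D_\alpha$ is free over $A\cup D_\alpha$, then concatenation shows that the union of the chain is free over $A$.

A \emph{filtration} of a set $D$ of regular size $\kappa$ is a chain of length $\kappa$ with union $D$ whose members have size less than $\kappa$. We call a subset of $\kappa$ \emph{large} if either $\kappa>\omega$ and it is stationary, or $\kappa=\omega$ and it is cofinite.

\begin{dfn}\label{d:obs}
Let $A,D\subseteq V$ be disjoint.

(1) $D$ is an \emph{obstruction of rank $0$ over $A$} if it is finite and non-empty, and each $v\in D$ has at least $f(v)$ neighbours in $A\cup D$.

(2) $D$ is an \emph{obstruction of rank $n+1$ over $A$} if
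\begin{itemize}
\item $\kappa=|D|$ is regular and $f(v)\le\kappa$ for all $v\in D$, and
\item $D$ has a filtration $\langle D_\alpha\mid\alpha<\kappa\rangle$ such that, for a large set of $\alpha$, the step $D_{\alpha+1}\sm D_\alpha$ is an obstruction of rank $n$ over $A\cup D_\alpha$.
\end{itemize}

An \emph{$f$-obstruction} is an obstruction of some rank over $\varnothing$.
\end{dfn}

Whether $D$ is a $\mu$-obstruction depends only on $G[D]$, and adding edges does not destroy this property. So Theorem~\ref{t:main} is a characterisation by forbidden subgraphs. For example, let $k$ be an integer. The finite $k$-obstructions are the finite graphs of minimum degree at least $k$. The countably infinite ones are the graphs with a partition into non-empty finite sets $B_0,B_1,\dots$ such that, for $j\ge1$, each vertex of $B_j$ has at least $k$ neighbours in $B_0\cup\dots\cup B_j$.

Two facts follow at once by induction on the rank. An obstruction over $A$ is also one, of the same rank, over every superset of $A$ disjoint from it. And an obstruction of rank $n+1$ has at least $\aleph_n$ vertices.

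Given a well-ordering of $D$ that is good over $A$, we call $C\subseteq D$ \emph{closed} if it contains all earlier neighbours of its members. In that case each vertex of $D\sm C$ comes after all its neighbours in $C$, so $D\sm C$ is free over $A\cup C$.

\begin{lem}\label{l:club}
Suppose that $D$ is free over $A$, that $\kappa=|D|$ is regular and uncountable, and that $f\le\kappa$ on $D$. Then for every filtration of $D$ there is a club of $\alpha<\kappa$ for which $D\sm D_\alpha$ is free over $A\cup D_\alpha$.
\end{lem}

\begin{proof}
In a well-ordering of $D$ that is good over $A$, each vertex has fewer than $\kappa$ earlier neighbours. As $\kappa$ is regular and uncountable, $D_\alpha$ is closed for a club of $\alpha$.
\end{proof}

The next statement gives one direction of Theorem~\ref{t:main}.

\begin{prop}\label{p:easy}
No obstruction over $A$ is free over $A$.
\end{prop}

\begin{proof}
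We use induction on the rank. In rank $0$, the last vertex of any ordering has too many neighbours. For uncountable obstructions the claim follows from Lemma~\ref{l:club} and the induction hypothesis.

Now let $D$ be a countably infinite obstruction over $A$. Its filtration has finite steps, so there is an $m$ such that $D_{j+1}\sm D_j$ has rank $0$ over $A\cup D_j$ for all $j\ge m$. Assume that some well-ordering of $D$ is good over $A$. Since $f\le\omega$ on $D$, each vertex has finitely many earlier neighbours. By K\H{o}nig's lemma, $D_m$ is therefore contained in a finite closed set $C$. Choose $j$ with $D_j\not\subseteq C$. Each $v\in D_j\sm C$ has at least $f(v)$ neighbours in $A\cup D_j$, so $D_j\sm C$ is an obstruction of rank $0$ over $A\cup C$. But $D\sm C$ is free over $A\cup C$, a contradiction.
\end{proof}

\section{Regular $\kappa$}

In this section and the next, $f$ is tame. We say that $D$ is \emph{critical over $A$} if it is not free over $A$, but all its subsets of smaller cardinality are. Every set that is not free over $A$ has a critical subset. Hence the rest of Theorem~\ref{t:main} is the case $A=\varnothing$ of the following statement.

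\begin{thm}\label{t:crit}
If $D$ is critical over $A$, then $\kappa=|D|$ is finite or regular, and $D$ includes an obstruction over $A$. If all values of $f$ are infinite, there is such an obstruction of rank at most $1$.
\end{thm}

We argue by induction on $\kappa$, for all $A$ simultaneously. If $D$ is finite, it is itself an obstruction of rank $0$. Indeed, a vertex $v\in D$ with fewer than $f(v)$ neighbours in $A\cup D$ could be appended to a good ordering of $D\sm\{v\}$.

So let $\kappa$ be infinite. Singletons in $D$ are then free over $A$, that is,
\begin{equation}\label{eq:single}
\text{each $v\in D$ has fewer than $f(v)$ neighbours in $A$.}
\end{equation}
Consequently each $v\in D$ with $f(v)>\kappa$ has fewer than $f(v)$ neighbours in $A\cup D$, and these vertices could be appended to any good well-ordering of the others. Deleting them thus leaves a critical set of the same size. From now on we assume that $f\le\kappa$ on $D$.

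\begin{proof}[Proof of Theorem~\ref{t:crit} for regular $\kappa$]
Call a set $Y\subseteq D$ of size less than $\kappa$ \emph{robust} if all subsets of $D\sm Y$ of size less than $\kappa$ are free over $A\cup Y$. No filtration of $D$ consists of robust sets, for otherwise concatenation would make $D$ free over $A$.

If $Y\subseteq D$ has size less than $\kappa$ and is not robust, the induction hypothesis provides an obstruction $O(Y)\subseteq D\sm Y$ over $A\cup Y$ with $|O(Y)|<\kappa$.

When all values of $f$ are infinite, we make a more specific choice. Take $W\subseteq D\sm Y$ of size less than $\kappa$ that is not free over $A\cup Y$. By criticality, $W$ has a well-ordering that is good over $A$. If each $v\in W$ had fewer than $f(v)$ neighbours in $Y$, this ordering would be good over $A\cup Y$ too. So some $v\in W$ has at least $f(v)$ neighbours in $Y$, and we put $O(Y)=\{v\}$, which has rank $0$.

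\smallskip
\emph{First case: $\kappa=\omega$.}
\smallskip

As there is no filtration by robust sets, some finite $D_0\subseteq D$ has no robust superset. Define $D_{j+1}=D_j\cup O(D_j)$ for $j<\omega$. The sets $O(D_j)$ are finite and hence of rank $0$. So $\bigcup_{j<\omega}D_j$ is an obstruction of rank $1$ over $A$.

\smallskip
\emph{Second case: $\kappa>\omega$.}
\smallskip

Write $D=\{v_\xi\colon\xi<\kappa\}$. Define a filtration of $D$ by starting with $D_0=\varnothing$, taking unions at limits, and setting
\[
D_{\alpha+1}=\begin{cases}
D_\alpha\cup O(D_\alpha)&\text{if $\alpha$ is a limit and $D_\alpha$ is not robust,}\\
D_\alpha\cup\{v_\xi\colon\xi\le\alpha\}&\text{otherwise.}
\end{cases}
\]
The first clause applies to a stationary set of $\alpha$, since otherwise the restriction to a suitable club would be a filtration by robust sets. On a stationary subset, $O(D_\alpha)$ has a fixed rank $n$. Hence $D$ is an obstruction of rank $n+1$ over $A$. If all values of $f$ are infinite, then $n=0$.
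\end{proof}

\section{Singular $\kappa$}

It remains to rule out that $\kappa$ is singular. Assume that it is, and let $\sigma$ be the least value of $f$. If $\sigma=\kappa$, then by~\eqref{eq:single} every well-ordering of $D$ of type $\kappa$ is good over $A$, which is impossible. So $\sigma<\kappa$, and tameness yields $f<\kappa$ on $D$.

Put $\theta=\cf(\kappa)$ and fix a strictly increasing continuous sequence $\langle\kappa_i\mid i<\theta\rangle$ of cardinals with supremum $\kappa$ and $\kappa_0>\theta+\sigma$. For a limit ordinal $\ell<\theta$, the cardinal $\kappa_\ell$ is singular and larger than $\sigma$, so it is not a value of $f$. Therefore the sets
\[
P_i=\{v\in D\colon f(v)\le\kappa_i\}\qquad(i<\theta)
\]
form a chain with union $D$.

\begin{dfn}
A set $X\subseteq P_i$ with $|X|\le\kappa_i$ is \emph{$i$-robust} if all subsets of $P_i\sm X$ of size at most $\kappa_i$ are free over $A\cup X$.
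\end{dfn}

\begin{lem}\label{l:ext}
Every $X\subseteq P_i$ with $|X|\le\kappa_i$ has an $i$-robust superset.
\end{lem}

\begin{proof}
If not, we can recursively build a chain $\langle Y_\alpha\mid\alpha<\kappa_i^+\rangle$ of subsets of $P_i$ of size at most $\kappa_i$, starting with $X$, in which no step $Y_{\alpha+1}\sm Y_\alpha$ is free over $A\cup Y_\alpha$. The steps are non-empty, so the union has size $\kappa_i^+<\kappa$. It is thus free over $A$, contrary to Lemma~\ref{l:club}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crit} for singular $\kappa$]
Write $D=\{v_\xi\colon\xi<\kappa\}$. By recursion on $n<\omega$ we choose, for all $i<\theta$, an $i$-robust set $X_{i,n}$, an injection $e_{i,n}\colon X_{i,n}\to\kappa_i$, and a well-ordering $<_{i,n}$ of $X_{i,n}$ that is good over $A$, subject to the following demands.
\begin{enumerate}
\item[(i)] $X_{i,0}$ includes $P_i\cap\{v_\xi\colon\xi<\kappa_i\}$.
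\item[(ii)] If $j<\theta$, $v\in P_i\cap X_{j,n}$, and $e_{j,n}(v)<\kappa_i$, then $v\in X_{i,n+1}$. In particular, $X_{j,n}\subseteq X_{i,n+1}$ for $j\le i$.
\item[(iii)] If $v\in X_{i,n}\cap X_{i+1,n}$ and $w\in P_i\cap X_{i+1,n}$ are adjacent and $w<_{i+1,n}v$, then $w\in X_{i,n+1}$.
\item[(iv)] The ordering $<_{i,n+1}$ is an end-extension of $<_{i,n}$.
\end{enumerate}
Each of (i)--(iii) asks for at most $\kappa_i$ vertices, all in $P_i$. For (iii) this is because $f\le\kappa_i$ on $X_{i,n}$. So Lemma~\ref{l:ext} supplies the sets. The orderings $<_{i,0}$ exist because $D$ is critical, and (iv) can be met because $X_{i,n}$ is $i$-robust.

Let $X_i=\bigcup_{n<\omega}X_{i,n}$. By (iv), the union $<_i$ of the orderings $<_{i,n}$ is a well-ordering of $X_i$ that is good over $A$. The sets $X_i$ increase by (ii) and cover $D$ by (i). To check continuity, let $\ell<\theta$ be a limit and $v\in X_{\ell,n}$. Some $i<\ell$ satisfies both $v\in P_i$ and $e_{\ell,n}(v)<\kappa_i$, and then (ii) gives $v\in X_i$.

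Finally, we show that $<_{i+1}$ restricted to $X_{i+1}\sm X_i$ is good over $A\cup X_i$. Let $w\in X_{i+1}\sm X_i$. If $w\in P_i$, then all neighbours of $w$ in $X_i$ precede it in $<_{i+1}$, since otherwise (iii), applied with a sufficiently large $n$, would put $w$ into $X_i$. If $w\notin P_i$, then $f(w)$ is infinite and exceeds $|X_i|$, so counting all neighbours in $X_i$ keeps the total below $f(w)$.

Concatenation now shows that $D$ is free over $A$. This contradiction completes the proofs of Theorems~\ref{t:crit} and~\ref{t:main}.
\end{proof}

\begin{remark}\label{r:BCKR}
Let $f=\mu$ be infinite and let $D$ be critical over $\varnothing$. Then $\kappa=|D|>\mu$, and we have found a filtration of $D$ in which, for stationarily many $\alpha$, the step is a single vertex with at least $\mu$ neighbours in $D_\alpha$. Enumerate $D$ step by step in type $\kappa$. For a club of $\alpha$ the set $D_\alpha$ has type $\alpha$, so $G[D]$ is a $\mu$-ladder in the sense of~\cite{BCKR}. A pressing-down argument \cite[Lemma~2.6]{BCKR} extracts from it a subgraph of one of the two types considered there.
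\end{remark}

\begin{eg}\label{e:star}
Take a star with $\aleph_\omega$ leaves, and let $f$ be $\aleph_\omega$ at the centre and $1$ at the leaves. All leaves would have to precede the centre, so there is no $f$-good well-ordering. But every set of fewer than $\aleph_\omega$ vertices is free over $\varnothing$. As obstructions have finite or regular size, there is no $f$-obstruction.
\end{eg}

\section{A construction}

For the rest of the article we fix an integer $k\ge3$ and put $d=k-1$. Unless we say otherwise, freeness and obstructions refer to $f=k$. We shall turn families of countable sets into graphs.

The building block is a finite graph $B$ consisting of \emph{layers} $L_0,\dots,L_t$, where $L_0$ is the \emph{bottom} and $L_t$ the \emph{top}. All its edges join consecutive layers, and
\begin{itemize}
\item each vertex of $L_0$ has one neighbour in $L_1$,
\item for $0<h<t$, each vertex of $L_h$ has $d-1$ neighbours in $L_{h-1}$ and $d$ in $L_{h+1}$,
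\item each vertex of $L_t$ has $2d-1$ neighbours in $L_{t-1}$, and
\item $|L_0|$ is a positive multiple of $d-1$, and $|L_t|\ge|L_0|$.
\end{itemize}
To obtain it, choose $t\ge2$ with $(d/(d-1))^{t-1}\ge 2d-1$, and let
\[
|L_1|=\frac{|L_0|}{d-1},\qquad |L_{h+1}|=\frac{d\,|L_h|}{d-1}\quad(1\le h\le t-2),\qquad |L_t|=\frac{d\,|L_{t-1}|}{2d-1}.
\]
If $|L_0|$ is sufficiently divisible, these three kinds of pairs of consecutive layers can be tiled with copies of $K_{d-1,1}$, $K_{d-1,d}$, and $K_{2d-1,d}$ respectively, the first vertex class lying in the lower layer. The choice of $t$ ensures $|L_t|\ge|L_0|$.

A \emph{tower} consists of disjoint copies $B_0,B_1,\dots$ of $B$, its \emph{blocks}, together with edges joining each bottom vertex of $B_{j+1}$ to $d-1$ top vertices of $B_j$. Using disjoint copies of $K_{d-1,d-1}$, we arrange that no top vertex receives more than $d-1$ of these edges.

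\begin{dfn}
Let $\cS=\langle s_i\mid i\in I\rangle$ be a family of countably infinite sets, enumerated without repetition as $s_i=\{a_{i,j}\colon j<\omega\}$, and let $P=\bigcup_{i\in I}s_i$ be its set of \emph{points}. The graph $G(\cS)$ is obtained from the disjoint union of
\begin{itemize}
\item a tower $C_i$ with blocks $B_{i,j}$ for every $i\in I$, and
\item an independent set $Z_a=\{a\}\times L_0\times\{1,\dots,d-1\}$ for every $a\in P$
\end{itemize}
by joining, for all $i$ and $j$, each vertex $(a_{i,j},u,r)$ to the copy of $u$ in $B_{i,j}$. For $T\subseteq P$ we write $Z(T)=\bigcup_{a\in T}Z_a$.
\end{dfn}

Thus a vertex of $Z_a$ has one neighbour in each tower $C_i$ with $a\in s_i$, and no other neighbours.

\begin{lem}\label{l:free}
Let $T\subseteq P$, and let $J\subseteq I$ have a well-ordering $\prec$ such that
\[
s_i^*=s_i\sm\Bigl(T\cup\bigcup_{i'\prec i}s_{i'}\Bigr)
\]
is infinite for every $i\in J$. Then $\bigcup_{i\in J}C_i\cup Z(P\sm T)$ is free over $Z(T)$.
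\end{lem}

\begin{proof}
Run through $J$ in the order $\prec$, listing for each $i$ first $C_i$ and then $Z(s_i^*)$. Put the remaining vertices of $Z(P\sm T)$ at the end. Each vertex of $Z(P\sm T)$ then has at most one earlier neighbour and none in $Z(T)$. It remains to specify the order within $C_i$.

Call $j<\omega$ a \emph{break} if $j=0$ or $a_{i,j}\in s_i^*$. There are infinitely many breaks, so $\omega$ splits into finite intervals, each starting with a break and containing no other. List these intervals in increasing order. Within each interval list the blocks $B_{i,j}$ in decreasing order of $j$, and within each block list the layers from top to bottom.

We count the neighbours of a vertex of $B_{i,j}$ that precede it or lie in $Z(T)$. For a top vertex there are at most $d-1$, and for a vertex in an inner layer there are $d$. A bottom vertex has one neighbour in its own block, $d-1$ in $Z_{a_{i,j}}$, and, if $j>0$, another $d-1$ in $B_{i,j-1}$. If $j>0$ is a break, then $Z_{a_{i,j}}$ is listed later. If $j$ is not a break, then $B_{i,j-1}$ is listed later. So the count never exceeds $d<k$.
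\end{proof}

Call a family of sets \emph{congested} if it has no countable-to-one choice function. For instance, every family containing the empty set is congested.

\begin{lem}\label{l:lower}
If $\cS$ is congested, then $\col(G(\cS))\ge2k-2$.
\end{lem}

\begin{proof}
For $j\ge1$, each vertex of $B_{i,j}$ has $2d-1=2k-3$ neighbours in $B_{i,j-1}\cup B_{i,j}\cup Z_{a_{i,j}}$. So with respect to $f=2k-3$ the tower $C_i$ is an obstruction of rank $1$ over $Z(s_i)$.

Assume that $G(\cS)$ has a $(2k-3)$-good well-ordering. By Proposition~\ref{p:easy}, its restriction to $C_i$ is not good over $Z(s_i)$. Hence there is a point $g(i)\in s_i$ such that some vertex of $Z_{g(i)}$ comes after its neighbour in $C_i$. Since the sets $Z_a$ are finite and each vertex has finitely many earlier neighbours, $g$ is finite-to-one. This is a contradiction.
\end{proof}

Congested families arise from the following standard form of Fodor's lemma. Let $\kappa$ be regular and uncountable, and let $\langle T_\alpha\mid\alpha<\kappa\rangle$ be a chain of sets of size less than $\kappa$. If $x_\alpha\in T_\alpha$ for stationarily many $\alpha$, then $x_\alpha$ is constant on a stationary set.

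\begin{lem}\label{l:stack}
Let $\kappa$ and $\langle T_\alpha\mid\alpha<\kappa\rangle$ be as above, let $S\subseteq\kappa$ be stationary, and let the index sets $I_\alpha$ for $\alpha\in S$ be pairwise disjoint. If each family $\langle s_i\sm T_\alpha\mid i\in I_\alpha\rangle$ is congested, then so is $\langle s_i\mid i\in\bigcup_{\alpha\in S}I_\alpha\rangle$.
\end{lem}

\begin{proof}
If $g$ were a countable-to-one choice function, then for each $\alpha\in S$ some $i_\alpha\in I_\alpha$ would satisfy $g(i_\alpha)\in T_\alpha$. By Fodor's lemma $g$ would take some value $\kappa$ times.
\end{proof}

\section{Ranks and orders of obstructions}

The family in the next proof is a product of ladder systems, of the kind used by Shelah~\cite{Sh07} to construct $\aleph_n$-free groups.

\begin{proof}[Proof of Theorem~\ref{t:rank}]
For each $\delta<\omega_n$ of cofinality $\omega$ fix a cofinal set $c_\delta\subseteq\delta$ of order type $\omega$. Let $I$ consist of those $\eta\in\omega_1\times\dots\times\omega_n$ all of whose coordinates have cofinality $\omega$. For $\eta\in I$ and $1\le\ell\le n$ put
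\[
s_\eta^\ell=\{(\ell;\eta_1,\dots,\eta_{\ell-1},\gamma,\eta_{\ell+1},\dots,\eta_n)\colon\gamma\in c_{\eta_\ell}\},
\]
and let $s_\eta=s_\eta^1\cup\dots\cup s_\eta^n$. Any two members of $\cS=\langle s_\eta\mid\eta\in I\rangle$ have finite intersection. We show that $G=G(\cS)$, which has order $\aleph_n$, is as required.

\smallskip
\emph{Step 1: $\cS$ is congested.}
\smallskip

We prove by induction on $m\le n$ that, however the coordinates $\eta_{m+1},\dots,\eta_n$ are fixed, the sets $s_\eta^1\cup\dots\cup s_\eta^m$ form a congested family. For $m=0$ the family consists of the empty set. For $m>0$ apply Lemma~\ref{l:stack} with $\kappa=\omega_m$ and $S=\{\alpha<\omega_m\colon\cf(\alpha)=\omega\}$. Let $I_\alpha$ consist of the relevant $\eta$ with $\eta_m=\alpha$, and let
\[
T_\alpha=\{m\}\times\omega_1\times\dots\times\omega_{m-1}\times\alpha\times\{(\eta_{m+1},\dots,\eta_n)\}.
\]
For $\eta\in I_\alpha$, removing $T_\alpha$ from $s_\eta^1\cup\dots\cup s_\eta^m$ leaves $s_\eta^1\cup\dots\cup s_\eta^{m-1}$, so the induction hypothesis applies.

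\smallskip

Call $W\subseteq\omega_n$ \emph{saturated} if $c_\delta\subseteq W$ for all $\delta\in W$ of cofinality $\omega$. For such $W$, the \emph{box} $V(W)$ is the union of the towers $C_\eta$ with $\eta\in W^n$ and the sets $Z_a$ with $a\in\{1,\dots,n\}\times W^n$. If $\eta\in W^n$, this box includes $C_\eta\cup Z(s_\eta)$. If $\eta\notin W^n$, it is disjoint from $C_\eta$ and meets $Z(s_\eta^\ell)$ for at most one $\ell$, because for such an $\ell$ the only coordinate of $\eta$ outside $W$ is $\eta_\ell$.

\smallskip
\emph{Step 2: If $U$ is a union of fewer than $n$ boxes, then every countable set $D$ disjoint from $U$ is free over $U$.}
\smallskip

Let $T$ be the set of points $a$ with $Z_a\subseteq U$. Let $J$ be the set of those $\eta$ for which $C_\eta$ meets $D$, ordered in type at most $\omega$. For each $\eta\in J$ one of the $n$ sets $s_\eta^\ell$ avoids $T$, and only finitely many of its points lie in a set $s_\nu$ with $\nu$ preceding $\eta$. By Lemma~\ref{l:free}, $D$ is free over $Z(T)$. The rest of $U$ consists of towers without neighbours outside $U$, so $D$ is free over $U$.

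\smallskip
\emph{Step 3: If $U$ is a union of $m$ boxes and $1\le r\le n-m$, then there is no obstruction of rank $r$ over $U$.}
\smallskip

We use induction on $r$. Assume that $D$ is such an obstruction. By Step~2 and Proposition~\ref{p:easy}, its size $\kappa$ is uncountable. Let $\langle D_\alpha\mid\alpha<\kappa\rangle$ be its filtration and $S$ the associated stationary set.

Suppose first that $r=1$. Since $k$ is finite, for each $\alpha\in S$ there is a finite $F_\alpha\subseteq D_\alpha$ such that $D_{\alpha+1}\sm D_\alpha$ is an obstruction of rank $0$ over $U\cup F_\alpha$. Fodor's lemma, applied to the chain of the sets $[D_\alpha]^{<\omega}$, gives infinitely many $\alpha$ with the same $F_\alpha=F$. Then $F$ together with $\omega$ of the corresponding steps is a countable obstruction over $U$, contrary to Step~2.

Now let $r>1$, and let $W_\alpha$ be the least saturated set with $D_\alpha\subseteq V(W_\alpha)$. Membership of a vertex in $V(W)$ depends on finitely many ordinals only, so the boxes $V(W_\alpha)$ form a chain. They have size at most $|D_\alpha|+\aleph_0<\kappa$. Their intersections with $D$ thus form a second filtration of $D$, and two filtrations agree on a club. Pick $\alpha\in S$ with $V(W_\alpha)\cap D=D_\alpha$. Then $D_{\alpha+1}\sm D_\alpha$ is an obstruction of rank $r-1$ over $U\cup V(W_\alpha)$, which is a union of $m+1$ boxes. This contradicts the induction hypothesis.

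\smallskip

Finally, take $U=\varnothing$. By Step~2, the finite subgraphs of $G$ have colouring number at most $k$. So~\eqref{eq:EH}, Step~1, and Lemma~\ref{l:lower} yield $\col(G)=2k-2$. Steps~2 and~3 exclude $k$-obstructions of rank at most $n$, and those of rank above $n+1$ have too many vertices.
\end{proof}

For Theorem~\ref{t:order} we also need to pass from graphs back to families of sets. The argument parallels the one for groups in~\cite[\S VII.3]{EM}.

\begin{lem}\label{l:extract}
Let $D$ be an obstruction over $A$ in some graph. Then there are pairwise disjoint countable sets $Q_i\subseteq D$ and countable sets $s_i\subseteq D\sm Q_i$, for $i$ in some index set $I$, such that no $Q_i$ is free over $A\cup s_i$ and $\langle s_i\mid i\in I\rangle$ is congested.
\end{lem}

\begin{proof}
We use induction on the rank. If $D$ is countable, a single index with $Q_i=D$ and $s_i=\varnothing$ will do. Otherwise take the filtration and the stationary set $S$ from Definition~\ref{d:obs}. For $\alpha\in S$, the induction hypothesis applied to $D_{\alpha+1}\sm D_\alpha$ over $A\cup D_\alpha$ yields sets $Q_i$ and $s_i'$ for $i\in I_\alpha$, where we take the $I_\alpha$ to be disjoint.

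For $i\in I_\alpha$ choose a countable $t_i\subseteq D_\alpha$ that contains, for each $v\in Q_i$, either $k$ neighbours of $v$ or all neighbours of $v$ in $D_\alpha$. Put $s_i=s_i'\cup t_i$. If a well-ordering of $Q_i$ were good over $A\cup s_i$, the second alternative would hold for every $v\in Q_i$. The ordering would then be good over $A\cup D_\alpha\cup s_i'$, which is impossible. Since $s_i\sm D_\alpha=s_i'$, Lemma~\ref{l:stack} shows that the family of all the $s_i$ is congested.
\end{proof}

The last ingredient is a theorem of Shelah. A \emph{$\kappa$-system} consists of a tree $\Lambda\subseteq{}^{<\omega}\kappa$, closed under initial segments, together with a regular cardinal $\lambda_\eta$ and a set $Y_\eta$ for each $\eta\in\Lambda$. One requires that $\lambda_\varnothing=\kappa$ and $Y_\varnothing=\varnothing$, that $\eta$ is a leaf precisely when $\lambda_\eta=\aleph_0$, and that for every other node $\eta$
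\begin{itemize}
\item the set $E_\eta=\{\beta\colon\eta^\frown\beta\in\Lambda\}$ is a stationary subset of $\lambda_\eta$,
\item $\lambda_{\eta^\frown\beta}\le|Y_{\eta^\frown\beta}|<\lambda_\eta$ for all $\beta\in E_\eta$, and
\item the sets $Y_{\eta^\frown\beta}$ increase with $\beta$, and $Y_{\eta^\frown\alpha}=\bigcup_{\beta\in E_\eta\cap\alpha}Y_{\eta^\frown\beta}$ whenever $\alpha\in E_\eta$ is a limit point of $E_\eta$.
\end{itemize}
Let $\overline Y_\eta$ be the union of the sets $Y_\nu$ over all initial segments $\nu$ of $\eta$, including $\eta$ itself. The following is proved in~\cite{Sh85} and in~\cite[Chapter~VII]{EM}. For the formulation see Theorem~3, Definition~7, and the statement following the latter in~\cite{ES}. We need only part of what is called the reshuffling property there.

\begin{thm}[Shelah]\label{t:Sh}
For uncountable $\kappa$, statements \textup{(c)} and \textup{(d)} of Theorem~\ref{t:order} are equivalent. If they hold, there are a $\kappa$-system and countable sets $s_\zeta\subseteq\overline Y_\zeta$, one for each of its $\kappa$ leaves, such that every set $J$ of fewer than $\kappa$ leaves has a well-ordering $\prec$ for which all the sets $s_\zeta\sm\bigcup_{\nu\prec\zeta}s_\nu$ with $\zeta\in J$ are infinite.
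\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:order}]
As $2k-2>k$, statement (b) implies (a). It remains to derive (c) from (a), and (b) from (c).

Let $G$ be as in (a). By Theorem~\ref{t:main} it contains a $k$-obstruction, to which we apply Lemma~\ref{l:extract} with $A=\varnothing$. The sets $Q_i$ are disjoint and non-empty, so $|I|\le\kappa$. Since $\langle s_i\mid i\in I\rangle$ is congested, the family $\langle s_i\times\omega\mid i\in I\rangle$ has no transversal.

Let $J\subseteq I$ have size less than $\kappa$. The subgraph induced on $\bigcup_{i\in J}(Q_i\cup s_i)$ has order less than $\kappa$ and thus a $k$-good well-ordering. For $i\in J$ the set $Q_i$ is not free over $s_i$, so some $x_i\in s_i$ comes after one of its neighbours in $Q_i$. As the $Q_i$ are disjoint, the map $i\mapsto x_i$ is finite-to-one. Hence $\langle s_i\times\omega\mid i\in J\rangle$ has a transversal. It follows that $|I|=\kappa$ and that (c) holds.

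Now assume (c), and let $\cS$ be the family of the sets $s_\zeta$ from Theorem~\ref{t:Sh}. These sets are infinite, and $G(\cS)$ has order $\kappa$. A subgraph of smaller order meets fewer than $\kappa$ towers, so by Lemma~\ref{l:free} with $T=\varnothing$ its colouring number is at most $k$. In view of~\eqref{eq:EH} and Lemma~\ref{l:lower}, we only have to check that $\cS$ is congested.

We show by induction on $\lambda_\eta$ that the sets $s_\zeta\sm\overline Y_\eta$, where $\zeta$ ranges over the leaves extending $\eta$, form a congested family. If $\eta$ is a leaf, this family consists of the empty set. Otherwise apply Lemma~\ref{l:stack} to the chain
\[
T_\alpha=\bigcup_{\beta\in E_\eta\cap\alpha}Y_{\eta^\frown\beta}\qquad(\alpha<\lambda_\eta),
\]
to the stationary set $S$ of those $\alpha\in E_\eta$ that are limit points of $E_\eta$, and to the sets $I_\alpha$ of leaves extending $\eta^\frown\alpha$. For $\alpha\in S$ we have $\overline Y_\eta\cup T_\alpha=\overline Y_{\eta^\frown\alpha}$, so the assumption of that lemma is the induction hypothesis. The case $\eta=\varnothing$ says that $\cS$ is congested, and (b) follows.
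\end{proof}

\end{document}
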